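\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HNT}{\mathrm{HNT}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\rL}{\mathbf L}
\newcommand{\rV}{\mathbf V}
\newcommand{\dP}{\mathbb P}
\newcommand{\dK}{\mathbb K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{On the hierarchy of hereditarily nontypical sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HNT_\kappa$ be the inner model of sets that hereditarily belong to ordinal definable sets of size less than $\kappa$. These models increase from $\HOD$ to $\rV$, and the spectrum of the hierarchy consists of the cardinals $\kappa$ with $\HNT_\kappa\ne\HNT_{\kappa^+}$. We determine all possible set-sized spectra: a nonempty constructible set of infinite cardinals is the spectrum of a cardinal-preserving generic extension of $\rL$ if and only if it has a largest element. If this set is countable or closed, then the axiom of choice can also be made to hold or fail, as prescribed, at each of the corresponding levels below the top one.
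\end{abstract}

\section{Introduction}

A set that is not ordinal definable ($\OD$) may still belong to a small $\OD$ set. The least size of such a set measures how far it is from being definable. Every bound on this size gives rise to an inner model, and these models form a chain from $\HOD$ to the universe $\rV$. This paper is about the possible shapes of that chain.

\begin{definition}
The \emph{degree} $\deg x$ of a set $x$ is the least cardinality of an $\OD$ set containing $x$ as an element. If $\kappa$ is an infinite cardinal, then $\HNT_\kappa$ is the class of all $x$ such that every member of the transitive closure of $\{x\}$ has degree less than $\kappa$. We put
\begin{align*}
\Sp&=\{\kappa\ge\aleph_0:\HNT_\kappa\ne\HNT_{\kappa^+}\}&&\text{(the \emph{spectrum})},\\
\Ch&=\{\kappa\in\Sp:\HNT_{\kappa^+}\models\AC\}.
\end{align*}
\end{definition}

Each $\HNT_\kappa$ is an inner model of ZF \cite{F1,Tz}, and $\HNT_{\aleph_0}=\HOD$ by Hamkins and Leahy \cite{HL}. The classes $\Sp$ and $\Ch$ determine which levels coincide and which satisfy $\AC$ (Lemma~\ref{nec}).

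The level $\HNT=\HNT_{\aleph_1}$ is the class of \emph{hereditarily nontypical} sets of Tzouvaras \cite{Tz}. He asked which of the inclusions $\HOD\subseteq\HNT\subseteq\rV$ can be proper, and whether $\AC$ can fail in $\HNT$. Kanovei and Lyubetsky \cite{KL} answered these questions by four generic extensions of $\rL$. In \cite{KL2} they added a model where $\HNT$ satisfies $\AC$ and differs from both $\HOD$ and $\rV$. A solution of the problem on Cohen extensions left open in \cite{KL} has been announced in \cite{Chen}.

The whole hierarchy was studied by Fuchs \cite{F1,F2,F3}, who writes ${<}\kappa$-$\HOD$ for $\HNT_\kappa$ and calls a cardinal a \emph{leap} if its level differs from all earlier ones. The leaps are the cardinals $\kappa^+$, $\kappa\in\Sp$, together with their limit points. Fuchs established the basic restrictions on leaps and realized a number of particular configurations by forcing. He also showed that $\Sp$ can have a strong limit $\aleph_\omega$ as its least element if and only if a measurable cardinal is consistent \cite{F2}. This work leads to the general form of the two questions of Tzouvaras.

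\begin{problem}\label{p1}
Which sets of cardinals can be equal to $\Sp$?
\end{problem}

\begin{problem}\label{p2}
Given the spectrum, which of its subsets can be equal to $\Ch$?
\end{problem}

Our first theorem solves Problem~\ref{p1}. Apart from one elementary restriction, everything is possible.

\begin{theorem}\label{t1}
Let $S\in\rL$ be a set of infinite cardinals of $\rL$. There is a cardinal-preserving generic extension of $\rL$ in which $\Sp=S$ if and only if $S$ is empty or has a largest element.
\end{theorem}

Equivalently, a nonempty set of uncountable cardinals can be the set of all leaps if and only if it is closed, its isolated points are successor cardinals, and its maximum is isolated. In particular, a limit leap can be followed by an arbitrarily long interval without leaps. The existence part of Theorem~\ref{t1} is the case $T=\{\theta\}$ of the next result.

\begin{theorem}\label{t2}
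Suppose that, in $\rL$, $S$ is a set of infinite cardinals with largest element $\theta$, that $\theta\in T\subseteq S$, and that $S$ contains every limit point of $T$ of uncountable cofinality. Then there is a cardinal-preserving generic extension of $\rL$ in which $\Sp=S$ and $\Ch=T$. Moreover, every $\kappa\in S$ is the degree of a real in this extension.
\end{theorem}

The condition $\theta\in T$ is necessary. Thus Theorem~\ref{t2} solves Problem~\ref{p2} for all countable spectra and all closed set-sized spectra. The consistency results of \cite{KL,KL2} mentioned above correspond to $S\subseteq\{\aleph_0,\aleph_1\}$. Spectra that are proper classes are not classified here; see Section~\ref{last}.

The necessary conditions are collected in Section~\ref{s2}. In Section~\ref{s3} we build a group $\Gamma$ of size $\theta$ from $S$ and $T$. Sections \ref{s4} and \ref{s5} produce a model in which every set is $\OD$ from one generic family of reals, and the $\Gamma$-orbit of this family is $\OD$. For this we adapt two known devices: Harrington's use \cite{Ha} of $\omega_1$ almost disjoint codes \cite{JS} to define a set of reals, and McAloon's self-coding \cite{Mc}.

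The main difficulty is to exclude sets of unwanted degrees, which could arise from infinite combinations of the generic reals. This is done by a support lemma, which identifies the levels $\HNT_{\mu^+}$ exactly. It is applied in Section~\ref{s6} and proved in Section~\ref{s7}. The idea of comparing independent conjugates of a name goes back to the study of countable $\OD$ sets of reals in \cite{KL0}.

\section{Necessary conditions}\label{s2}

If $y$ is $\OD$ from $x$, then $\deg y\le\deg x$, because the defining formula can be applied to all members of an $\OD$ set containing $x$. The next lemma is essentially due to Fuchs \cite{F1}; we include the short proof.

\begin{lemma}[ZFC]\label{nec}
Let $\kappa<\lambda$ be infinite cardinals.
\begin{enumerate}
\item[\rm(i)] $\HNT_\kappa=\HNT_\lambda$ iff $\Sp\cap[\kappa,\lambda)=\emptyset$, and $\HNT_\kappa=\rV$ iff $\Sp\subseteq\kappa$.
\item[\rm(ii)] If $\lambda$ is a limit point of $\Sp$, then $\AC$ fails in $\HNT_\lambda$, and $\Sp$ meets the interval $[\lambda,2^\lambda]$.
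\item[\rm(iii)] If $\Sp$ is a nonempty set, then it has a largest element, and this element belongs to $\Ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x$ have least rank in $\HNT_\lambda\setminus\HNT_\kappa$, or in $\rV\setminus\HNT_\kappa$. Then $x\subseteq\HNT_\kappa$ and $\nu=\deg x\ge\kappa$. Hence $x\in\HNT_{\nu^+}\setminus\HNT_\nu$ and $\nu\in\Sp$. The converse implications are clear.

(ii) By the same argument, for each $\nu\in\Sp$ some set in $\HNT_{\nu^+}$ has degree exactly $\nu$. Let $A_\nu$ be the first $\OD$ set of size $\nu$ that consists of such sets. The sequence $\langle A_\nu:\nu\in\Sp\cap\lambda\rangle$ belongs to $\HNT_\lambda$. Let $g$ be any choice function for it. Then $g\subseteq\HNT_\lambda$, and $\deg g\ge\lambda$ since each $g(\nu)$ is $\OD$ from $g$. Also $\deg g\le|\prod_\nu A_\nu|\le2^\lambda$. Thus $g\notin\HNT_\lambda$ and $\deg g\in\Sp\cap[\lambda,2^\lambda]$.

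(iii) The largest element $\theta$ exists by (ii), and $\HNT_{\theta^+}=\rV$ by (i).
\end{proof}

Since $\Sp=\emptyset$ in $\rL$, it remains to prove Theorem~\ref{t2}. \textbf{From now on $S,T,\theta$ are fixed as in that theorem.}

\section{The group of symmetries}\label{s3}

Let $C=\langle c_\xi:\xi<\theta\rangle$ be a sequence of Cohen reals in $\omega^\omega$, generic over $\rL$ for the finite-support product. \textbf{In this section we argue in $W=\rL[C]$.} Two standard properties of $W$ are needed.
\begin{enumerate}
\item[(A)] If $Y\subseteq\theta$ is uncountable, then there is a nonempty open $O\subseteq\omega^\omega$ such that every nonempty open subset of $O$ contains $c_\xi$ for infinitely many $\xi\in Y$.
\item[(B)] If $\mu$ is infinite and $|X|\le\mu$, then there is a stationary family of at most $\mu^+$ countable subsets of $X$.
\end{enumerate}
Property (A) holds because a closed nowhere dense set is coded in an extension by countably many $c_\xi$, and so contains only countably many of them. For (B), the constructible countable subsets of $\mu$ form a set of size at most $\mu^+$, which stays stationary in ccc extensions.

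\textbf{Coordinates and supports.} Let $I=S\times\omega$. If $i=(\kappa,n)\in I$, put $\kappa_i=\kappa$, and let $\Gamma_i$ be the group of finite subsets of $\kappa_i$ under symmetric difference. We write the group $\prod_{i\in I}\Gamma_i$ additively; note that $\gamma+\gamma=0$. If $\Delta$ is a subset of this group and $J\subseteq I$, then $\Delta\res J=\{\gamma\res J:\gamma\in\Delta\}$. For $\nu\in S$ let
$$
I_\nu=\{i\in I:\kappa_i\le\tau\le\nu\text{ for some }\tau\in T\}.
$$
For an infinite cardinal $\mu<\theta$, let $\cJ_\mu$ consist of all sets of the form $F$ or $I_\nu\cup F$, where $\nu\in S$, $\nu\le\mu$, and $F$ is a finite set of coordinates $i$ with $\kappa_i\le\mu$. This family is closed under finite unions and has size at most $\mu$.

The chain $\{I_\nu:\nu\in S,\ \nu\le\mu\}$ has a countable cofinal subfamily. Indeed, we may assume that $\sigma=\sup\{\tau\in T:\tau\le\mu\}$ is nonzero. If $S$ meets $[\sigma,\mu]$, then the chain has a largest member. Otherwise $\sigma$ is a limit point of $T$ outside $S$, so it has countable cofinality. This is the only use of the assumption on limit points of $T$.

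\textbf{The recursion.} We define increasing subgroups $\Gamma^\mu\subseteq\prod_i\Gamma_i$ for infinite cardinals $\mu\le\theta$. At each stage $\mu<\theta$ we also introduce at most $\mu^+$ elements called \emph{shifts}. The group $\Gamma^\mu$ is generated by the shifts of all earlier stages and by all elements supported at a single coordinate $i$ with $\kappa_i\le\mu$. Thus $|\Gamma^\mu|\le\mu$.

Let $\mu<\theta$. A \emph{window} is a countable set $E\subseteq\Gamma^\mu\cup\cJ_\mu$ such that
\begin{itemize}
\item $E\cap\Gamma^\mu$ is a subgroup;
\item $E\cap\cJ_\mu$ is nonempty and closed under finite unions;
\item each $I_\nu$ with $\nu\in S$, $\nu\le\mu$, is included in a member of $E\cap\cJ_\mu$.
\end{itemize}
Club many countable sets are windows. By (B), fix a stationary family $\cE_\mu$ of at most $\mu^+$ windows. For $E\in\cE_\mu$, choose a sequence $J_0\subseteq J_1\subseteq\dots$ cofinal in $E\cap\cJ_\mu$, put $J_\infty=\bigcup_nJ_n$, and let
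$$
\Pi_E=\Big\{\gamma\in\prod_{i\in J_\infty}\Gamma_i:\ \gamma\res J_n\in(E\cap\Gamma^\mu)\res J_n\text{ for all }n\Big\}.
$$
This group is the space of branches of a countable tree without terminal nodes; its basic open sets are obtained by fixing some $\gamma\res J_n$. Choose a continuous open surjection $\varphi_E:\omega^\omega\to\Pi_E$. The \emph{shifts of $E$} at stage $\mu$ are the elements $\gamma_\xi$, $\xi<\mu^+$, defined by
\begin{equation}\label{shift}
\gamma_\xi(i)=
\begin{cases}
\varphi_E(c_\xi)(i)&\text{if }i\in J_\infty,\\
\emptyset&\text{if }\kappa_i\le\mu\text{ and }i\notin J_\infty,\\
\{\xi\}&\text{if }\kappa_i>\mu.
\end{cases}
\end{equation}
This completes the recursion. We put $\Gamma=\Gamma^\theta$, so that $|\Gamma|=\theta$.

\begin{lemma}\label{group}
Let $\mu<\theta$ be an infinite cardinal.
\begin{enumerate}
\item[\rm(i)] If $J\in\cJ_\mu$, then $\Gamma\res J=\Gamma^\mu\res J$. If moreover $J\ne\emptyset$, then $|\Gamma\res J|\le\kappa$ for some $\kappa\in S$ with $\kappa\le\mu$.
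\item[\rm(ii)] Let $E\in\cE_\mu$, with $J_n$ and $\gamma_\xi$ as above, and let $Y\subseteq\mu^+$ be uncountable. There are $\xi\in Y$ and $n<\omega$ such that, whenever $k\ge n$ and $\delta\in E\cap\Gamma^\mu$ vanishes on $J_n$, infinitely many $\zeta\in Y$ satisfy $\gamma_\zeta\res J_k=(\gamma_\xi+\delta)\res J_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\nu\in S$, $\nu<\theta$. A shift of a stage $\lambda\ge\nu$ agrees on $I_\nu$ with an element of $\Gamma^\lambda$, since $I_\nu$ is included in some $J_n$. A generator supported at a single coordinate either lies in $\Gamma^\nu$ or vanishes on $I_\nu$. By induction on the stages, $\Gamma\res I_\nu=\Gamma^\nu\res I_\nu$, and this group has size at most $\nu$. On finitely many further coordinates $i$ with $\kappa_i\le\mu$, elements of $\Gamma^\mu$ can be changed at will, and $|\Gamma_i|=\kappa_i\in S$. Both claims follow.

(ii) Take $O$ as in (A), and $\xi\in Y$ with $c_\xi\in O$. The set $\varphi_E[O]$ is open, so for some $n$ it contains all $\gamma\in\Pi_E$ that agree with $\gamma_\xi$ on $J_n$. Given $k$ and $\delta$, those $\gamma\in\Pi_E$ that agree with $\gamma_\xi+\delta$ on $J_k$ form a nonempty open subset of $\varphi_E[O]$. Its preimage meets $O$ in a nonempty open set, and (A) applies.
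\end{proof}

\section{The forcing notion}\label{s4}

We define a forcing $\dP\in W$. It adds a family of reals on which $\Gamma$ acts, along with $\Gamma$-invariant reals from which the orbit of this family can be defined.

The set of \emph{nodes} is the disjoint union
$$
\Omega=\Gamma\ \sqcup\ \bigsqcup_{i\in I}\big(\{i\}\times\Gamma_i\big).
$$
The group $\Gamma$ acts on $\Omega$ by $\gamma\delta=\gamma+\delta$ for $\delta\in\Gamma$, and $\gamma(i,\sigma)=(i,\gamma(i)+\sigma)$. A \emph{guard} is a pair $(\rho,\alpha)\in\Omega\times\omega_1$. Guards are regarded as distinct from nodes, and $\Gamma$ fixes each of them. Nodes and guards are called \emph{variables}. A \emph{link} is a triple $(\delta,\rho,\alpha)\in\Gamma\times\Omega\times\omega_1$. Its variables are the nodes $\delta$ and $\delta\rho$ and the guard $(\rho,\alpha)$. We let $\gamma(\delta,\rho,\alpha)=(\gamma+\delta,\rho,\alpha)$.

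Fix a recursive injection $\#$ from pairs of finite sequences of integers into $\omega$, whose value is at least as large as every term of the two sequences. If $y,y'$ are sequences of length greater than $n$, put
$$
\#_n(y,y')=\#\big(y\res(n+1),\,y'\res(n+1)\big).
$$

\begin{definition}
A condition $p\in\dP$ consists of a \emph{length} $m_p<\omega$, a finite set $\dom p$ of variables, a string $p(e)\in\omega^{m_p}$ for each $e\in\dom p$, and a finite set $F_p$ of links whose variables belong to $\dom p$.

A condition $q$ \emph{obeys} a link $(\delta,\rho,\alpha)$ \emph{from $m$ on} if
$$
q(\rho,\alpha)(n)\ne\#_n\big(q(\delta),q(\delta\rho)\big)\qquad\text{whenever }m\le n<m_q.
$$
We let $q\le p$ if $m_q\ge m_p$, $\dom q\supseteq\dom p$, $q(e)\supseteq p(e)$ for all $e\in\dom p$, $F_q\supseteq F_p$, and $q$ obeys every link in $F_p$ from $m_p$ on.
\end{definition}

If $p$ and $q$ have the same length and agree on their common variables, then their union $p\cup q$, defined in the obvious way, extends both. By the $\Delta$-system lemma, $\dP$ is ccc. Conditions of different lengths are handled by the next lemma.

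\begin{lemma}\label{amal}
Let $m_p\le m_q$. Suppose that $p(e)\subseteq q(e)$ for all $e\in\dom p\cap\dom q$, and that $q$ obeys from $m_p$ on every link in $F_p$ all of whose variables belong to $\dom q$. Then $p$ and $q$ are compatible.
\end{lemma}

\begin{proof}
We build a common extension of length $m_q$, with the links $F_p\cup F_q$ and with the strings of $q$ on $\dom q$. Take an integer $k$ larger than all terms of the strings of $q$. Extend the string of each node in $\dom p\setminus\dom q$ by terms equal to $k$. This takes care of every link in $F_p$ that has its guard in $\dom q$ and one of its nodes outside $\dom q$. Then extend the string of each guard in $\dom p\setminus\dom q$, avoiding the finitely many forbidden values at each place.
\end{proof}

Let $G\subseteq\dP$ be generic over $W$, and put $U=W[G]$. One can always add variables and links to a condition, and one can prolong the strings of its nodes arbitrarily and then choose suitable values for the guards. Therefore $G$ determines pairwise distinct reals $a_\rho$, $\rho\in\Omega$, and a family $H=\langle h_{\rho\alpha}\rangle$ of reals indexed by the guards. Put
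$$
z_\gamma=\langle a_{\gamma\rho}:\rho\in\Omega\rangle\qquad\text{and}\qquad Z=\{z_\gamma:\gamma\in\Gamma\}.
$$

Each $\gamma\in\Gamma$ acts as an automorphism of $\dP$, by moving variables and links, and hence it acts on names. We have $\gamma\dot a_\rho=\dot a_{\gamma\rho}$, and $\gamma\dot z_0$ is a name for $z_\gamma$. Call a name $\tau$ \emph{invariant} if it is forced that $\gamma\tau=\tau$, for every $\gamma\in\Gamma$. The canonical names of $H$ and $Z$ are invariant.

Say that $z\in Z$ \emph{satisfies} $p\in\dP$ if the strings of $p$ are initial segments of the corresponding reals $z(\rho)$ and $h_{\rho\alpha}$, and $h_{\rho\alpha}(n)\ne\#_n(z(\delta),z(\delta\rho))$ for all $(\delta,\rho,\alpha)\in F_p$ and $n\ge m_p$. Then
\begin{equation}\label{sat}
z_\gamma\text{ satisfies }p\iff\gamma p\in G.
\end{equation}
It is enough to check this for $\gamma=0$. If $p\in G$, then clearly $z_0$ satisfies $p$. Conversely, if $z_0$ satisfies $p$, then by Lemma~\ref{amal} $p$ is compatible with all sufficiently long conditions in $G$, so $p\in G$. In particular $U=\rL[C,H,z_0]$.

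\begin{lemma}\label{def}
In $U$, for every $\rho\in\Omega$, the set $X_\rho=\{(a_\delta,a_{\delta\rho}):\delta\in\Gamma\}$ consists exactly of the pairs $(y,y')$ of reals such that, for every $\alpha<\omega_1$, we have $h_{\rho\alpha}(n)\ne\#_n(y,y')$ for all but finitely many $n$.
\end{lemma}

\begin{proof}
Members of $X_\rho$ have this property, since every link occurs in a condition in $G$. For the converse, let $\dot y,\dot y'$ be names of reals. For each $n$ fix a maximal antichain $\mathcal A_n$ of conditions deciding $\#_n(\dot y,\dot y')$. By ccc there is $\alpha<\omega_1$ such that the guard $e=(\rho,\alpha)$ occurs in no member of any $\mathcal A_n$. Suppose that $p$ forces $(\dot y,\dot y')\notin\dot X_\rho$, that $e\in\dom p$, and that $n_0\ge m_p$. It suffices to find an extension of $p$ that forces $\dot h_{\rho\alpha}(n)=\#_n(\dot y,\dot y')$ for some $n\ge n_0$.

There are $q\le p$ and $n\ge n_0$ such that $q$ forces $\#_n(\dot y,\dot y')\ne\#_n(\dot a_\delta,\dot a_{\delta\rho})$ for each of the finitely many links $(\delta,\rho,\alpha)\in F_p$. We may assume that $m_q>n$ and that $q$ extends some $r\in\mathcal A_n$. Replace the term $q(e)(n)$ by the value of $\#_n(\dot y,\dot y')$ decided by $r$. The new condition still extends $p$, by the choice of $n$. It still extends $r$, because $e\notin\dom r$. So it is as required.
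\end{proof}

A function $z:\Omega\to\omega^\omega$ belongs to $Z$ iff there is a real $y$ such that $(y,z(\rho))\in X_\rho$ for all $\rho$. Thus $Z$ is definable in $U$ from $H$ and parameters in $W$.

\section{The model}\label{s5}

It remains to make $C$ and $H$ ordinal definable. The generic object used for this must become ordinal definable too, since otherwise it would create new leaps. We recall McAloon's construction \cite{Mc} in the form we need. The general forcing facts used in this section can be found in \cite[Chapters 15 and 16]{Je}.

\begin{lemma}\label{code}
Let $\chi$ be regular, let $A\subseteq\chi$, and suppose that $\rL[A]$ has the same cardinals as $\rL$. There is a cardinal-preserving forcing $\dK\in\rL[A]$, closed under descending sequences of length at most $\chi$, with the following property. Every $\dK$-generic extension of $\rL[A]$ has the form $\rL[B]$, where $B$ is a set of ordinals that is $\OD$ in every extension of $\rL[B]$ by a forcing of size at most $\chi$.
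\end{lemma}

\begin{proof}
Put $\lambda_0=\chi$, $\lambda_{n+1}=\aleph_{\lambda_n\cdot2+3}$ and $A_0=A$. At step $n$ the model is $\rL[A_n]$ with $A_n\subseteq\lambda_n$, so GCH holds from $\lambda_n$ on. Force with the Easton product of the posets $\mathrm{Add}(\aleph_{\lambda_n+\alpha+1},\aleph_{\lambda_n+\alpha+3})$, $\alpha\in A_n$. This preserves cardinals, and for $\alpha<\lambda_n$ it makes GCH fail at $\aleph_{\lambda_n+\alpha+1}$ exactly when $\alpha\in A_n$. Let $A_{n+1}\subseteq\lambda_{n+1}$ canonically code $A_n$ and the generic filter.

Let $\dK$ be the full-support iteration of these $\omega$ steps. The part from step $n$ on is closed under $\lambda_n$-sequences, so the earlier coding and all cardinals up to $\lambda=\sup_n\lambda_n$ are preserved. The cardinal $\lambda^+$ is preserved since it cannot acquire a cofinality below any $\lambda_n$. Larger cardinals are preserved since $\dK$ has a dense subset of size $\lambda^+$. Let $B$ code $\langle A_n:n<\omega\rangle$. This sequence determines the generic filter. It can be read from the continuum function above $\chi$, which forcings of size at most $\chi$ do not change.
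\end{proof}

Let $\chi=\theta^{++}$. The model $W'=\rL[C,H]$ has the form $\rL[A]$ with $A\subseteq\chi$. By the intermediate model theorem, $U$ is an extension of $W'$ by a quotient of the Boolean completion of $\dP$, which has size at most $\chi$. Take $\dK\in W'$ as in Lemma~\ref{code}, and let $K\subseteq\dK$ be generic over $U$. \textbf{The model for Theorem~\ref{t2} is $N=U[K]$.} From now on $\OD$, $\deg$ and $\HNT_\kappa$ refer to $N$, unless stated otherwise.

\begin{lemma}\label{model}
\begin{enumerate}
\item[\rm(i)] $N$ has the same cardinals as $\rL$. Every subset of $U$ that has size at most $\chi$ in $N$ belongs to $U$.
\item[\rm(ii)] $W'\subseteq\HOD$, the set $Z$ is $\OD$, and every set in $N$ is $\OD$ from $z_0$.
\item[\rm(iii)] Every $\OD$ set that belongs to $U$ has an invariant $\dP$-name in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Easton's lemma, $\dK$ adds no new $\chi$-sequences over $U$. As $U$ is a ccc extension of $\rL$, cardinals up to $\chi^+$ are preserved. By the product lemma, $N$ is an extension of $W'[K]=\rL[B]$ by a forcing of size at most $\chi$. Hence larger cardinals are preserved as well.

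(ii) By Lemma~\ref{code}, $W'\subseteq\rL[B]\subseteq\HOD$. The models $N$ and $U$ have the same reals, so $Z$ is $\OD$ by Lemma~\ref{def}. Finally, $N=\rL[B,z_0]$.

(iii) Let $y\in U$ be defined in $N$ by a formula $\psi$ with ordinal parameters. Some $k\in K$ forces over $U$ that $\check y$ is the only set satisfying $\psi$. Since $k$ and $\dK$ belong to $\rL[C,H]$, the set $y$ is definable in $U$ from $C$, $H$ and ordinals. Take a name for the set given by this definition, with value $\emptyset$ if the definition fails. It is invariant, because $\check C$ and $\dot H$ are.
\end{proof}

For $J\subseteq I$ in $W$ and $z\in Z$, put
$$
b_J(z)=\langle z(i,\emptyset):i\in J\rangle,\qquad b_J=b_J(z_0).
$$
The name $\gamma\dot b_J$ denotes $b_J(z_\gamma)=\langle a_{(i,\gamma(i))}:i\in J\rangle$, and two of these sequences are equal iff the restrictions $\gamma\res J$ are equal. Since $Z$ is $\OD$, it follows that
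\begin{equation}\label{upper}
\deg b_J\le|\Gamma\res J|.
\end{equation}
We write $a_i$ for $a_{(i,\emptyset)}$. In particular $\deg a_i\le\kappa_i$.

\section{The model: finalization}\label{s6}

The first lemma gives lower bounds for degrees.

\begin{lemma}\label{lower}
Let $i\in I$, and let $J\subseteq I\setminus\{i\}$ belong to $W$. Then $a_i$ belongs to no set of size less than $\kappa_i$ that is $\OD$ from $b_J$. In particular, $\deg a_i=\kappa_i$.
\end{lemma}

\begin{proof}
Otherwise there is an $\OD$ function $\Phi$ on $\{b_J(z):z\in Z\}$ whose values are sets of fewer than $\kappa_i$ reals, with $a_i\in\Phi(b_J)$. By Lemma~\ref{model}, $\Phi$ belongs to $U$ and has an invariant name $\dot\Phi$. Let $p\in G$ force $\dot a_i\in\dot\Phi(\dot b_J)$. For $\alpha<\kappa_i$, let $\delta_\alpha\in\Gamma$ be equal to $\{\alpha\}$ at $i$ and vanish elsewhere. Then $\delta_\alpha p$ forces $\dot a_{(i,\{\alpha\})}\in\dot\Phi(\dot b_J)$.

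Let $q\le p$. For all but finitely many $\alpha$, the element $\delta_\alpha$ sends each node of $p$ that lies in $\Gamma$ or in $\{i\}\times\Gamma_i$ outside $\dom q$. It fixes all other variables. For such $\alpha$, every link of $\delta_\alpha p$ has a node outside $\dom q$, so $\delta_\alpha p$ and $q$ are compatible by Lemma~\ref{amal}. By genericity, every infinite subset of $\kappa_i$ in $W$ contains some $\alpha$ with $\delta_\alpha p\in G$. Splitting $\kappa_i$ into $\kappa_i$ infinite sets, we get $|\Phi(b_J)|\ge\kappa_i$, a contradiction.
\end{proof}

Let $\mu<\theta$ be an infinite cardinal. Call a set \emph{$\mu$-supported} if it is $\OD$ from $b_J$ for some $J\in\cJ_\mu$.

\begin{lemma}[support lemma]\label{key}
If $\deg x\le\mu$ and all elements of $x$ are $\mu$-supported, then $x$ is $\mu$-supported.
\end{lemma}

We first derive the theorem, and prove the lemma in the next section.

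\begin{proof}[Proof of Theorem~\ref{t2} from Lemma~\ref{key}]
We argue in $N$. Every set is $\OD$ from $z_0$, and $\deg z_0\le|Z|=\theta$. Hence $\HNT_{\theta^+}=N$, and $\Sp$ has no elements above $\theta$. By Lemma~\ref{lower}, every $\kappa\in S$ is the degree of a real. Therefore $S\subseteq\Sp$ and $\theta\in\Ch$.

Let $\mu<\theta$ be an infinite cardinal. By \eqref{upper} and Lemma~\ref{group}(i), a $\mu$-supported set is either $\OD$ or has degree at most $\kappa$ for some $\kappa\in S$, $\kappa\le\mu$. Together with Lemma~\ref{key} and induction on rank, this yields
\begin{equation}\label{level}
\HNT_{\mu^+}=\text{the class of all hereditarily $\mu$-supported sets}.
\end{equation}

\emph{Case 1: $\mu\notin S$.} Then every $\mu$-supported set has degree less than $\mu$. By \eqref{level}, $\HNT_{\mu^+}=\HNT_\mu$, so $\mu\notin\Sp$.

\emph{Case 2: $\mu\in T$.} Then $I_\mu=\{i:\kappa_i\le\mu\}$ is the largest member of $\cJ_\mu$. By \eqref{level}, $\HNT_{\mu^+}$ is the class of sets hereditarily $\OD$ from the single parameter $b_{I_\mu}$, which is coded by a set of ordinals. This class satisfies $\AC$.

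\emph{Case 3: $\mu\in S\setminus T$.} The set $\{a_{(i,\sigma)}:\kappa_i=\mu,\ \sigma\in\Gamma_i\}$ is $\OD$ and has size $\mu$, so it belongs to $\HNT_{\mu^+}$. Suppose that it has a wellordering in $\HNT_{\mu^+}$. By \eqref{level}, all its elements are then $\OD$ from one $b_J$, $J\in\cJ_\mu$. Since $\mu\notin T$, the set $J$ contains only finitely many of the coordinates $(\mu,n)$. Any $i=(\mu,n)\notin J$ now contradicts Lemma~\ref{lower}. Thus $\AC$ fails in $\HNT_{\mu^+}$.

We conclude that $\Sp=S$ and $\Ch=T$.
\end{proof}

\section{Proof of the support lemma}\label{s7}

Let $x$ satisfy the assumptions of Lemma~\ref{key}. \textbf{Suppose towards a contradiction that $x$ is not $\mu$-supported.} We will find two shifts that give the same conjugate of $x$ under some condition, and then extend the condition so as to separate these conjugates.

\medskip
\textbf{Step 1: reduction to $U$.} The set $\Sigma=\{b_J(z):J\in\cJ_\mu,\ z\in Z\}$ is $\OD$. Let $\mathrm{Def}(\alpha,s)$, $\alpha\in\mathrm{Ord}$, be the canonical enumeration of the sets $\OD$ from $s$. For a large enough ordinal $\eta$, the sets $x$ and
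$$
x^*=\{(\alpha,s)\in\eta\times\Sigma:\mathrm{Def}(\alpha,s)\in x\}
$$
are $\OD$ from each other. So $x^*$ belongs to an $\OD$ family of at most $\mu$ subsets of $\eta\times\Sigma$. For any two distinct members of this family, take the least $\alpha$ at which they differ. These ordinals form an $\OD$ set of order type less than $\mu^+\le\theta$, and restriction to this set is injective on the family. After renumbering, we may therefore assume that $x\subseteq\theta\times\Sigma$.

By Lemma~\ref{model}(ii), $x=f(z_0)$ for an $\OD$ function $f$ on $Z$. As $\deg x\le\mu$, we can arrange that $f$ has at most $\mu$ values, all of them subsets of $\theta\times\Sigma$. Then $f\in U$, and $f$ has an invariant name $\dot f$. Redefining $\dot f$ as the constant function $\emptyset$ when these properties fail, we may assume that they are forced by every condition. Put $\dot x=\dot f(\dot z_0)$, so that $\gamma\dot x$ is a name for $f(z_\gamma)$.

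A \emph{test} is a name $t$ for a pair $(\alpha,b_J(z_\beta))$, built canonically from $\alpha<\theta$, $J\in\cJ_\mu$ and $\beta\in\Gamma$. We call $J$ the \emph{base} of $t$. Every element of $\theta\times\Sigma$ is the value of a test. If $t$ has base $J$, then $\gamma t$ is a test with the same base, and it depends only on $\gamma\res J$.

\medskip
\textbf{Step 2: witnesses.} The following holds in $U$.
\begin{itemize}
\item[$(*)$] For all $p\in G$ and $J\in\cJ_\mu$ there is $\delta\in\Gamma$, vanishing on $J$, such that $\delta p\in G$ and $f(z_\delta)\ne f(z_0)$.
\end{itemize}
Indeed, if $p$ and $J$ were a counterexample, then by \eqref{sat} $x$ would be the only value of $f$ on those $z\in Z$ that satisfy $p$ and have $b_J(z)=b_J$. This would make $x$ $\OD$ from $b_J$. Fix $u\in G$ that forces $(*)$. \textbf{From now on we argue in $W$.} We claim the following.
\begin{itemize}
\item[$(**)$] For all $p\le u$ and $J\in\cJ_\mu$ there are a condition $v$, a test $t$, and $\delta\in\Gamma$ vanishing on $J$, such that
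$$
v\le p,\qquad\delta v\le p,\qquad v\Vdash t\in\dot x,\qquad\delta v\Vdash\delta t\notin\dot x.
$$
\end{itemize}
By $(*)$ there are $\delta$, a test $t$, and $v\le p,\delta p$ forcing either $t\in\dot x\setminus\delta\dot x$ or $t\in\delta\dot x\setminus\dot x$. Since $\delta+\delta=0$, we have $\delta v\le p$. In the first case we are done. In the second, replace $v$ and $t$ by $\delta v$ and $\delta t$.

Take a countable elementary submodel $M$ of a sufficiently large $H_\Theta$, containing $\dP,\Gamma,\Gamma^\mu,\cJ_\mu,u,\dot x$ and the indexed family of tests, such that
$$
E=M\cap(\Gamma^\mu\cup\cJ_\mu)\in\cE_\mu.
$$
This is possible because $\cE_\mu$ is stationary. Let $J_n$ and $\gamma_\xi$ ($\xi<\mu^+$) be the sets and the shifts associated with $E$ at stage $\mu$. Note that each $J_n$ belongs to $M$.

Call a node \emph{low} if it has the form $(i,\sigma)$ with $\kappa_i\le\mu$, and \emph{high} otherwise. By the last line of \eqref{shift}, the shifts $\gamma_\xi$ are pairwise distinct at every coordinate $i$ with $\kappa_i>\mu$, and such coordinates exist. Hence
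\begin{equation}\label{free}
\text{for every high node $\rho$, the map $\xi\mapsto\gamma_\xi\rho$ is injective.}
\end{equation}

\medskip
\textbf{Step 3: many shifts with the same value.} Fix names $\dot y_\eta$, $\eta<\mu$, forced to enumerate the range of $\dot f$. For each $\xi<\mu^+$ choose $w_\xi\le\gamma_\xi u$ that forces $\gamma_\xi\dot x=\dot y_\eta$ for some $\eta$. Then $\gamma_\xi w_\xi\le u$.

For a condition $q$, let $q\res M$ retain the variables of $q$ that are in $M$ and the links all of whose variables are in $M$. This is a condition in $M$. By the pigeonhole principle and the $\Delta$-system lemma, there is an uncountable $Y\subseteq\mu^+$ such that, for $\xi\in Y$:
\begin{enumerate}
\item[(a)] $w_\xi\Vdash\gamma_\xi\dot x=\dot y$, for one fixed name $\dot y$;
\item[(b)] $(\gamma_\xi w_\xi)\res M$ is one fixed condition $p$; in particular, all $w_\xi$ have length $m=m_p$;
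\item[(c)] the sets $\dom w_\xi$ form a $\Delta$-system with a root $D$, on which all $w_\xi$ agree;
\item[(d)] $\gamma_\xi\rho\notin D$ for every high node $\rho\in M$.
\end{enumerate}
To get (d), we discard countably many indices, using \eqref{free}. Since $u\in M$, we have $p\le u$.

\medskip
\textbf{Step 4: the choice of two shifts.} Take $\xi\in Y$ and $n$ as in Lemma~\ref{group}(ii). Apply $(**)$ to $p$ and $J_n$. By elementarity, we find the witnesses $v,t,\delta$ in $M$. Choose $k\ge n$ so that $J_k$ includes the base of $t$ and contains every $i$ for which $\dom v$ has a low node $(i,\sigma)$. By Lemma~\ref{group}(i) and elementarity, some element of $E\cap\Gamma^\mu$ agrees with $\delta$ on $J_k$, and so vanishes on $J_n$. Therefore infinitely many $\zeta\in Y$ satisfy
\begin{equation}\label{match}
(\gamma_\zeta+\delta)\res J_k=\gamma_\xi\res J_k.
\end{equation}
For such a $\zeta$ consider the conditions
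$$
v_\xi=\gamma_\xi v\qquad\text{and}\qquad v_\zeta=\gamma_\zeta\delta v.
$$
They have the same length. By \eqref{match}, they have the same guards and the same low nodes, with the same strings. Also by \eqref{match}, $\gamma_\zeta\delta t$ and $\gamma_\xi t$ denote the same object, so
\begin{equation}\label{opp}
v_\xi\Vdash\gamma_\xi t\in\gamma_\xi\dot x\qquad\text{and}\qquad v_\zeta\Vdash\gamma_\xi t\notin\gamma_\zeta\dot x.
\end{equation}

We fix $\zeta\ne\xi$ in $Y$ that satisfies \eqref{match} and two further requirements:
\begin{enumerate}
\item[(e)] no high node of $v_\zeta$ belongs to $\dom v_\xi\cup\dom w_\xi$;
\item[(f)] no high node of $v_\xi$ belongs to $\dom w_\zeta$.
\end{enumerate}
Requirement (e) excludes only finitely many $\zeta$, by \eqref{free}. The same is true of (f): the high nodes of $v_\xi$ are outside $D$ by (d), and the sets $\dom w_\zeta\setminus D$ are pairwise disjoint.

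\medskip
\textbf{Step 5: amalgamation.} By (e), $v^*=v_\xi\cup v_\zeta$ is a condition. By (b) and (c), $w^*=w_\xi\cup w_\zeta$ is a condition of length $m\le m_{v^*}$. We check that Lemma~\ref{amal} applies to $w^*$ and $v^*$.

By (e), a variable common to $w_\xi$ and $v_\zeta$ is a guard or a low node, so it also belongs to $\dom v_\xi$. Thus every variable common to $w_\xi$ and $v^*$ belongs to $\dom v_\xi$. Its image under $\gamma_\xi$ lies in $\dom(\gamma_\xi w_\xi)$ and in $\dom v\subseteq M$, and hence in $\dom p$ by (b). Likewise, if all variables of a link of $w_\xi$ are in $\dom v^*$, then the image of this link under $\gamma_\xi$ belongs to $F_p$. Now $v\le p$. It follows that the strings of $v^*$ extend those of $w_\xi$ on the common variables, and that $v^*$ obeys all these links from $m$ on.

The same argument applies to $w_\zeta$, with (f) in place of (e), and with $\gamma_\zeta$ and $\delta v\le p$ in place of $\gamma_\xi$ and $v\le p$.

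So $w^*$ and $v^*$ have a common extension. By (a) it forces $\gamma_\xi\dot x=\dot y=\gamma_\zeta\dot x$, and by \eqref{opp} it forces $\gamma_\xi\dot x\ne\gamma_\zeta\dot x$. This contradiction completes the proof of Lemma~\ref{key}, and of Theorems \ref{t2} and \ref{t1}.\qed

\section{Comments and questions}\label{last}

In our model $2^{\aleph_0}\ge\theta$. In general some failure of GCH cannot be avoided. For instance, by Lemma~\ref{nec}(ii), the spectrum $\{\aleph_n:n<\omega\}\cup\{\aleph_{\omega+2}\}$ requires $2^{\aleph_\omega}>\aleph_{\omega+1}$. By Fuchs's theorem \cite{F2}, the spectrum $\{\aleph_\omega\}$ needs the consistency of a measurable cardinal if $\aleph_\omega$ is to be a strong limit.

For a similar reason, Theorem~\ref{t1} does not extend verbatim to proper classes. Suppose that $0^\#$ does not exist and that $\Sp$ is a proper class. Then some singular strong limit cardinal $\lambda$ is a limit point of $\Sp$, and $2^\lambda=\lambda^+$ by the covering theorem. Hence $\lambda$ or $\lambda^+$ belongs to $\Sp$. In particular, $\Sp$ cannot be the class of all cardinals $\aleph_{\alpha+2}$.

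\begin{problem}
Which proper classes of cardinals are spectra of cardinal-preserving class-generic extensions of $\rL$?
\end{problem}

We do not know whether the assumption on limit points of $T$ can be dropped from Theorem~\ref{t2}. The following case, which resembles Silver's theorem on singular cardinals, remains open.

\begin{problem}
Suppose that every infinite cardinal below $\aleph_{\omega_1}$ belongs to $\Ch$. Must $\aleph_{\omega_1}$ belong to $\Sp$?
\end{problem}

\end{document}
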